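\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Diff}{\mathrm{Diff}}
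\newcommand{\hAut}{\mathrm{hAut}}

\title[Smooth order of projective twists]{The smooth order of the quaternionic\\ and octonionic projective twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Seidel's twists of $T^*\HP^n$ and $T^*\OP^2$ are not smoothly isotopic to the identity with compact support, and that their smooth orders are finite powers of two.
For $\HP^n$ we compare the order with that of a stable cohomotopy Euler class, and deduce that it tends to infinity with $n$, but more slowly than any exponential.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a simply connected compact symmetric space of rank one, that is, a sphere, a complex or quaternionic projective space, or the Cayley plane $\OP^2$.
All geodesics of $M$ are closed and have the same length.
Running the geodesic flow for one full period near the zero section, and cutting it off further out, gives a compactly supported symplectomorphism $\tau_M$ of $T^*M$, see Definition~\ref{twistdef}.
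For a sphere this is the square of the Dehn twist.
In the other cases it is the \emph{projective twist} introduced by Seidel \cite[\S 4]{Seidel}, who proved that it always has infinite order up to compactly supported symplectic isotopy.
The twist of $T^*\CP^n$ is the model for the $\mathbb{P}$-twists of Huybrechts and Thomas \cite{HT}, and the Floer theory of projective twists is studied in \cite{MakWu,Torricelli}.

To decide which powers of $\tau_M$ are exotic symplectomorphisms, one needs to know its \emph{smooth order}, by which we mean its order in the mapping class group $\pi_0\Diff_c(T^*M)$.
For spheres this is known.
The Dehn twist of $T^*S^m$ has infinite order if $m$ is odd.
If $m$ is even, its order is $2$ for $m\in\{2,6\}$, and otherwise it is $4$ or $8$ according to whether the Kervaire sphere of dimension $2m+1$ is standard or not.
We refer to Keating and Randal-Williams \cite{KRW} for this result and its history, and to \cite{KK} for earlier work.
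For $\CP^n$, Seidel showed that the twist is smoothly isotopic to the identity \cite[\S 4]{Seidel}.

This leaves the spaces $\HP^n$ with $n\geq 2$, and $\OP^2$.
Seidel's isotopy uses the complex structure of $\CP^n$, and we are not aware of an earlier result deciding whether the remaining twists are smoothly trivial.
Our first result answers this question.

\begin{thmx}[Theorem~\ref{mainA}]\label{introA}
Let $M=\HP^n$ with $n\geq 2$, or $M=\OP^2$.
Then $\tau_M$ is not smoothly isotopic to the identity with compact support, nor even homotopic to it with compact support.
Its smooth order is a power of two, which divides $2^{n+2}$ for $\HP^n$ and divides $2^7$ for $\OP^2$.
\end{thmx}

Together with the known cases, this shows that $\tau_M$ is smoothly trivial exactly for $M=\CP^n$ and $M=S^6$, see Corollary~\ref{classification}.

For even-dimensional spheres and for complex projective spaces, the smooth order of $\tau_M$ is at most $4$ in every dimension, so it is natural to ask for a uniform bound for $\HP^n$ as well.
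Let $\ad\to\HP^n$ be the adjoint bundle of the Hopf fibration.
It has rank $3$, and its sphere bundle is the twistor fibration $\CP^{2n+1}\to\HP^n$.
The order of its Euler class in stable cohomotopy is a power of two, which we denote by $2^{\kappa_n}$.
Our second result shows that this number controls the twist, and that there is no uniform bound.

\begin{thmx}[Theorem~\ref{mainB}]\label{introB}
For $n\geq 2$, let $2^{m_n}$ be the smooth order of $\tau_{\HP^n}$.
\begin{enumerate}
\item We have $\kappa_n-1\leq m_n\leq 2\kappa_n+2$.
\item As $n\to\infty$, we have $m_n\to\infty$ and $m_n/n\to 0$.
\end{enumerate}
\end{thmx}

We do not determine the exact value of $m_n$, or the exact order for $\OP^2$.

The upper bounds rely on the fact that fibrewise multiplication by $-1$ conjugates the twist to its inverse.
On an almost complex manifold this involution is isotopic to the identity, and almost complex structures also underlie the known isotopies for $\CP^n$ and $S^6$, see \cite{Seidel,Avdek}.
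In our cases the involution acts unipotently on the terms of the surgery exact sequence, and this forces the order to be a power of two, see Proposition~\ref{homotopytoisotopy}.
For the lower bound on $\HP^n$ we lift the twist to an $\Sp(1)$-equivariant map to a sphere and identify this map with the Euler class of $\ad$, see Section~\ref{quaternionic}.
The passage from equivariant maps of spheres to stable homotopy twisted by the adjoint bundle is in the spirit of Becker and Schultz \cite{BS}.
The Cayley plane has no such Hopf fibration, and there we use an Adem relation instead, see Section~\ref{octonionic}.
Finally, the two halves of Theorem~\ref{introB}(2) are deduced in Section~\ref{growth} from the Segal conjecture for the quaternion group and from the nilpotence theorem, respectively.

\subsection{Notation}
We identify $T^*M$ with the tangent bundle $T=TM$ by the metric, and write $\hat v=v/|v|$ for $v\neq 0$.
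For a Euclidean vector bundle $V$, we denote by $D(V)$ and $S(V)$ its disc and sphere bundles.
The following table collects the notation that is used throughout.
\begin{center}
\begin{tabular}{l|l|l}
Symbol&Meaning&Definition\\
\hline\hline
$p\colon W\to M$&the disc bundle $D(T)$&Section~\ref{twists}\\
$a\colon W\to W$&the involution $v\mapsto -v$&Section~\ref{twists}\\
$e(V)\in\pi^V(X)$&stable Euler class&Section~\ref{cohomotopy}\\
$\epsilon_V\in\pi^0(X)$&class of $-1\colon S^V\to S^V$&Section~\ref{cohomotopy}\\
$f\in\pi^0(M)$&the class $1-\epsilon_T$&Section~\ref{fromhomotopy}\\
$e\in\pi^{\ad}(\HP^n)$&the class $e(\ad)$, of order $2^{\kappa_n}$&Section~\ref{adjoint}
\end{tabular}
\end{center}

\section{Setting and Background}

\subsection{Projective twists}\label{twists}
Let $M$ be as in the introduction, and let $L$ be the common length of its prime closed geodesics.
For $v\neq 0$ put $\sigma_t(v)=|v|\,\dot c(t)$, where $c$ is the geodesic with $\dot c(0)=\hat v$.
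This is the Hamiltonian flow of the function $|v|$ on the complement of the zero section, and $\sigma_L=\id$.
Fix a smooth function $\psi\colon[0,\infty)\to[0,L]$ which equals $L$ near $0$ and vanishes on a neighbourhood of $[1,\infty)$.

\begin{definition}\label{twistdef}
The \emph{twist} $\tau=\tau_M\colon T\to T$ is given by $\tau(v)=\sigma_{\psi(|v|)}(v)$ for $v\neq 0$, and by the identity on the zero section.
\end{definition}

The isotopy class of $\tau$ does not depend on $\psi$.
Let $p\colon W=D(T)\to M$ be the unit disc bundle, and let $\Diff_\partial(W)$ be the group of diffeomorphisms that are the identity near $\partial W$.
Rescaling the fibres identifies $\pi_0\Diff_c(T^*M)$ with $\pi_0\Diff_\partial(W)$, and we regard $\tau$ as an element of the latter group.
In the same way, compactly supported homotopies correspond to homotopies relative to $\partial W$.
As $p$ is a homotopy equivalence, we have
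\begin{equation}\label{project}
\tau^k\simeq\id\ \text{ rel }\partial W\quad\Longleftrightarrow\quad p\tau^k\simeq p\ \text{ rel }\partial W.
\end{equation}
The involution $a(v)=-v$ reverses geodesics, so that $a\sigma_ta=\sigma_{-t}$.
Hence
\begin{equation}\label{reversal}
a\tau a^{-1}=\tau^{-1}.
\end{equation}

\subsection{Fibrewise stable cohomotopy}\label{cohomotopy}
A reference for this subsection is \cite[Part~II]{CJ}.
Let $X$ be a finite CW complex and $V$ a Euclidean vector bundle over $X$.
We write $S^V$ for the fibrewise quotient of $D(V)$ by $S(V)$.
We identify it with the sphere bundle $S(\R\oplus V)$, based at $(1,0)$, by
\begin{equation}\label{sphere}
v\longmapsto\bigl(\cos\pi(1-|v|),\ \hat v\sin\pi(1-|v|)\bigr).
\end{equation}
Let $\{S^V,S^{V'}\}_X$ be the group of fibrewise stable maps over $X$, and put $\pi^V(X)=\{S^0,S^V\}_X$.
Then $\pi^0(X)$ is the unreduced stable cohomotopy ring of $X$, and all of these groups are modules over it.
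Smashing with the identity gives isomorphisms $\pi^{V}(X)\cong\{S^{U},S^{V\oplus U}\}_X$.
In particular every fibrewise self-map of $S^U$ has a class in $\pi^0(X)$, and composing with the self-map on either side is multiplication by this class.

The \emph{Euler class} $e(V)\in\pi^V(X)$ is the class of the inclusion $S^0\to S^V$ of the zero section.
This inclusion is fibrewise null-homotopic if $V$ has a nowhere vanishing section, and it is part of a fibrewise cofibre sequence
\begin{equation}\label{gysin}
S(V)_+\longrightarrow S^0\xrightarrow{\ e(V)\ }S^V.
\end{equation}
We denote by $\epsilon_V\in\pi^0(X)$ the class of $-1\colon S^V\to S^V$.

\begin{lemma}\label{signs}\leavevmode
\begin{enumerate}
\item We have $\epsilon_V^2=1$, $\epsilon_{V\oplus V'}=\epsilon_V\epsilon_{V'}$ and $\epsilon_\R=-1$.
\item If $V$ admits a complex structure, then $\epsilon_V=1$.
\item We have $\epsilon_V\,e(V)=e(V)$.
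\item If $x\in\pi^0(X)$ vanishes on the $(i-1)$-skeleton and $y\in\pi^V(X)$ vanishes on the $(j-1)$-skeleton, then $xy$ vanishes on the $(i+j-1)$-skeleton.
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item The map $-1$ is an involution, it is compatible with smash products, and it has degree $-1$ on $S^1$.
\item A complex structure $J$ gives the homotopy $\exp(tJ)$, $0\leq t\leq\pi$, from $1$ to $-1$.
\item The map $-1$ fixes the zero section.
\item Lift $x$ and $y$ to classes relative to the two skeleta.
Their external product vanishes on the $(i+j-1)$-skeleton of $X\times X$, and the diagonal is homotopic to a cellular map.\qedhere
\end{enumerate}
\end{proof}

\subsection{The surgery exact sequence}
Let $\hAut_\partial(W)$ be the monoid of homotopy equivalences of $W$ that are the identity on $\partial W$.
Let $\mathcal{S}$ be the smooth structure set of $W\times[0,1]$ relative to its boundary, which is a group under stacking.
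We will use surgery theory in the following form, see \cite[Ch.~10]{Wall} and \cite[\S 3]{BM}.
Cerf's theorem \cite{Cerf} allows us to replace pseudoisotopy by isotopy in the second sequence.

\begin{theorem}[Browder, Novikov, Sullivan, Wall; Cerf]\label{surgery}
Let $W$ be a compact simply connected smooth manifold of dimension $r\geq 6$.
There are exact sequences of groups
\begin{gather*}
L_{r+2}(\Z)\longrightarrow\mathcal{S}\xrightarrow{\ \nu\ }[\Sigma(W/\partial W),G/O],\\
\mathcal{S}\xrightarrow{\ \rho\ }\pi_0\Diff_\partial(W)\longrightarrow\pi_0\hAut_\partial(W).
\end{gather*}
A diffeomorphism $a$ of $W$, which need not fix $\partial W$ pointwise, acts on $\mathcal{S}$ by the group automorphism $a_*$ given by composition with $a\times\id$.
This action satisfies $\nu(a_*x)=(a^{-1})^*\nu(x)$ and $\rho(a_*x)=a\rho(x)a^{-1}$.
\end{theorem}

Recall that $L_{r+2}(\Z)\cong\Z/2$ if $r$ is divisible by $4$, and that $G/O$ is an infinite loop space \cite{BV}.

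\section{Finiteness and non-triviality of the smooth order}

In this section we prove Theorem~\ref{introA}.
We first reduce the upper bounds to homotopy theory, and then treat $\HP^n$ and $\OP^2$ separately.

\subsection{From homotopy to isotopy}\label{fromhomotopy}
Assume that $\dim M$ is even and at least $4$, and put
\[
f=1-\epsilon_T\in\pi^0(M).
\]
By Lemma~\ref{signs}, the class $f$ vanishes on a point and satisfies $f^2=2f$.

\begin{proposition}\label{homotopytoisotopy}
Suppose that $\tau^k\simeq\id$ relative to $\partial W$, and that $f^d=0$.
Then the smooth order of $\tau$ divides $2^{d+1}k$.
\end{proposition}
\begin{proof}
We apply Theorem~\ref{surgery} to $W$, whose dimension is divisible by $4$ and at least $8$.
By the first assumption there is an $x\in\mathcal{S}$ with $\rho(x)=\tau^k$.
Define a map of sets $\delta\colon\mathcal{S}\to\mathcal{S}$ by $\delta(y)=y\cdot(a_*y)^{-1}$.
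If $\rho(y)=\tau^j$, then $\rho(\delta y)=\tau^{2j}$ by \eqref{reversal}.
Therefore
\[
\rho(\delta^dx)=\tau^{2^dk}.
\]

As $a^{-1}=a$, we also have $\nu(\delta y)=(1-a^*)\nu(y)$.
The space $W/\partial W$ is the Thom space of $T$, and since $G/O$ is an infinite loop space, the target of $\nu$ is a generalized cohomology group of this Thom space.
Fibrewise stable self-maps of $S^T$ act on this group, so it is a module over $\pi^0(M)$, and $a^*$ is multiplication by $\epsilon_T$.
It follows that
\[
\nu(\delta^dx)=f^d\cdot\nu(x)=0.
\]
Hence $\delta^dx$ lies in the image of $\Z/2$.
Its square is trivial, and applying $\rho$ proves the claim.
\end{proof}

\subsection{The Euler class of the adjoint bundle}\label{adjoint}
We write $\HP^n=S^{4n+3}/\Sp(1)$, where $\Sp(1)$ acts on $S^{4n+3}\subset\HH^{n+1}$ by right multiplication, and we give $\HP^n$ the submersion metric.
Consider the vector bundle
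\[
B=(S^{4n+3}\times\HH^{n+1})/\Sp(1),\qquad (x,y)\sim(xq,yq).
\]
Each $y$ can be written uniquely as $y=x\lambda+v$ with $\lambda\in\HH$ and $v\perp x\HH$.
Under the action of $q$, the component $\lambda$ becomes $q^{-1}\lambda q$.
Splitting $\lambda$ into its real and imaginary parts therefore gives
\begin{equation}\label{splitting}
B=\R\oplus\ad\oplus T,
\end{equation}
where $\ad$ is the oriented bundle associated with the adjoint representation $\operatorname{Im}\HH$.
The unit section of the summand $\R$ is $[x,x]$.

We put $e=e(\ad)\in\pi^\ad(\HP^n)$.
Note that $\ad$ and $e$ are compatible with restriction to $\HP^{n-1}$.

\begin{lemma}\label{identities}
For $M=\HP^n$ with $n\geq 1$, the following hold.
\begin{enumerate}
\item We have $f=1+\epsilon_\ad$. In particular, $f$ is compatible with restriction as well.
\item We have $fe=2e$.
\item If $ke=0$ for an integer $k$, then $kf=0$.
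\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item Left multiplication by $i$ on the coordinate $y$ is a complex structure on $B$.
By \eqref{splitting} and Lemma~\ref{signs} we get $-\epsilon_\ad\epsilon_T=1$, and so $\epsilon_T=-\epsilon_\ad$.
\item This follows from (1) and Lemma~\ref{signs}(3).
\item The pullback of $\ad$ to $S(\ad)$ is the sum of a trivial line and an oriented plane bundle, and the latter has a complex structure.
So $\epsilon_\ad$ pulls back to $-1$, and $f$ pulls back to $0$.
By \eqref{gysin}, there is a fibrewise stable map $\theta\colon S^\ad\to S^0$ with $f=\theta\circ e$.
Hence $kf=\theta\circ(ke)$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{orderofe}
The order of $e\in\pi^\ad(\HP^n)$ is a power of two, say $2^{\kappa_n}$.
Moreover, for $n\geq 1$:
\begin{enumerate}
\item We have $f^{\lfloor n/2\rfloor+1}=0$ and $\kappa_n\leq\lceil n/2\rceil$.
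\item We have $\kappa_{n-1}\leq\kappa_n\leq\kappa_{n-1}+1$.
\item We have $\kappa_n\geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}\leavevmode
\begin{enumerate}
\item The class $e$ vanishes on a point, which is the $3$-skeleton of $\HP^n$.
The class $f$ vanishes on a point, and the fourth stable stem is zero.
So $f$ vanishes on $\HP^1=S^4$, which is the $7$-skeleton.
By Lemma~\ref{signs}(4), the class $f^j$ vanishes on the $(8j-1)$-skeleton, and $2^je=f^je$ vanishes on the $(8j+3)$-skeleton.
As $\dim\HP^n=4n$, this proves both bounds, and also that the order of $e$ is a power of two.
\item The first inequality follows by restriction.
The class $2^{\kappa_{n-1}}e$ vanishes on the $(4n-1)$-skeleton, so its product with $f$ is zero.
This product is $2^{\kappa_{n-1}+1}e$.
\item By (2) we may assume that $n=1$.
Then $S(\ad)=S^7/\mathrm{U}(1)=\CP^3$, and we write $q\colon\CP^3\to S^4$ for the projection.
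Suppose that $e=0$.
By \eqref{gysin}, the identity of $S^0$ lifts to a fibrewise stable map $S^0\to S(\ad)_+$.
This induces a stable map $s\colon S^4_+\to\CP^3_+$ with $qs=\id$.
Let $z\in H^4(S^4;\F_2)$ and $y\in H^2(\CP^3;\F_2)$ be the generators.
Since $q^*$ is injective, we have $q^*z=y^2=\Sq^2y$.
But then $z=s^*\Sq^2y=\Sq^2s^*y=0$, because $H^2(S^4;\F_2)=0$.
This is a contradiction.\qedhere
\end{enumerate}
\end{proof}

\subsection{The quaternionic twist}\label{quaternionic}
Let $M=\HP^n$.
Then $W=\widetilde W/\Sp(1)$, where
\[
\widetilde W=\{(x,v)\in S^{4n+3}\times\HH^{n+1}\mid v\perp x\HH,\ |v|\leq 1\}.
\]
Call a map $F\colon\widetilde W\to S^{4n+3}$ \emph{admissible} if it is $\Sp(1)$-equivariant and $F(x,v)=x$ whenever $|v|=1$.
The formula $[x,v]\mapsto[x,F(x,v)]$ defines a bijection between admissible maps and fibrewise pointed maps
\[
S^T\longrightarrow S(B)=S^{\ad\oplus T}
\]
over $\HP^n$, and likewise for homotopies.
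Thus an admissible map has a stable class $[F]\in\pi^\ad(\HP^n)$.

For $k\in\Z$, choose a continuous function $\vartheta\colon[0,1]\to\R$ with $\vartheta(0)=k\pi$ and $\vartheta(1)=0$, and define an admissible map by
\[
F_k(x,v)=x\cos\vartheta(|v|)+\hat v\sin\vartheta(|v|),\qquad F_k(x,0)=(-1)^kx.
\]
Linear interpolation shows that its homotopy class does not depend on $\vartheta$.
The geodesic of $\HP^n$ with initial vector $[x,\hat v]$ is $t\mapsto[x\cos t+\hat v\sin t]$, and $L=\pi$.
Hence for $\vartheta=k\psi$, the map $F_k$ covers $p\tau^k\colon W\to\HP^n$.

\begin{lemma}\label{classoftwist}
For all $k\in\Z$ we have $[F_k]=ke$.
\end{lemma}
\begin{proof}
For $\vartheta=0$, the map $F_0$ is constant at the base point, so $[F_0]=0$.
For $\vartheta(t)=\pi(1-t)$, comparison with \eqref{sphere} shows that $F_1$ is the inclusion $S^T\to S^{\ad\oplus T}$, so $[F_1]=e$.
Replacing $\vartheta$ by $-\vartheta$ amounts to precomposing with $-1\colon S^T\to S^T$, so $[F_{-1}]=\epsilon_Te$.

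Next we show that
\begin{equation}\label{recursion}
[F_{k+2}]=[F_2]+[F_k]\qquad\text{for all }k\in\Z.
\end{equation}
Choose the function $\vartheta$ defining $F_{k+2}$ so that $\vartheta(1/2)=2\pi$.
Then $F_{k+2}$ sends the sphere $|v|=1/2$ in each fibre to the base point, and so it factors through the fibrewise wedge obtained by collapsing these spheres.
A wedge is stably a direct sum.
Therefore $[F_{k+2}]$ is the sum of the classes of the two maps which agree with $F_{k+2}$ on $|v|\geq 1/2$, respectively on $|v|\leq 1/2$, and are constant at the base point elsewhere.
The first is defined by the function which equals $2\pi$ on $[0,1/2]$ and $\vartheta$ on $[1/2,1]$, so it represents $[F_2]$.
The second is defined by the function which equals $\vartheta-2\pi$ on $[0,1/2]$ and $0$ on $[1/2,1]$, so it represents $[F_k]$.
This proves \eqref{recursion}.

Taking $k=-1$ in \eqref{recursion} gives $[F_2]=(1-\epsilon_T)e=fe$, which equals $2e$ by Lemma~\ref{identities}(2).
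The claim now follows from \eqref{recursion} by induction in both directions.
\end{proof}

\begin{proposition}\label{homotopyorder}
Let $M=\HP^n$ with $n\geq 2$, and let $k\in\Z$.
\begin{enumerate}
\item If $2^{\kappa_n}$ divides $k$, then $\tau^k\simeq\id$ relative to $\partial W$.
\item If $\tau^k\simeq\id$ relative to $\partial W$, then $2^{\kappa_{n-1}}$ divides $k$.
\end{enumerate}
\end{proposition}
\begin{proof}\leavevmode
\begin{enumerate}
\item Admissible maps are the sections of a bundle over $\HP^n$ with fibre $\Omega^{4n}S^{4n+3}$.
By the Freudenthal theorem, the stabilization map from this fibre to $\Omega^{4n}\Omega^\infty\Sigma^\infty S^{4n+3}$ is $(4n+5)$-connected.
The base has dimension $4n$, so two admissible maps with the same stable class are homotopic through admissible maps.
By Lemma~\ref{classoftwist} we have $[F_k]=0=[F_0]$.
Dividing a homotopy from $F_k$ to $F_0$ by $\Sp(1)$ gives $p\tau^k\simeq p$ relative to $\partial W$, and we conclude by \eqref{project}.
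\item Choose a homotopy from $p\tau^k$ to $p$ relative to $\partial W$.
By the homotopy lifting property for principal bundles, it is covered by a homotopy of admissible maps from $F_k$ to an admissible map $F'$ covering $p$.
That $F'$ covers $p$ means that $F'(x,v)\in x\,\Sp(1)$ for all $(x,v)$.
In terms of \eqref{splitting}, the corresponding fibrewise map factors as
\[
S^T\longrightarrow S(\R\oplus\ad)=S^\ad\longrightarrow S^{\ad\oplus T}.
\]
The rank of $T$ exceeds the dimension of $\HP^{n-1}$, so $T$ has a nowhere vanishing section over $\HP^{n-1}$.
Hence the second map is fibrewise null-homotopic over $\HP^{n-1}$.
It follows that $ke=[F_k]=[F']$ vanishes on $\HP^{n-1}$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The octonionic twist}\label{octonionic}
Let $M=\OP^2$ and fix a point $o\in M$.
We recall the following facts, see \cite[Ch.~3]{Besse}.
The stabilizer of $o$ in the isometry group is $\Spin(9)$, and it acts on $T_oM\cong\R^{16}$ by the spin representation.
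Its central element therefore acts on $M$ as the geodesic symmetry $s$ at $o$.
The cut locus $C$ of $o$ is a sphere $S^8$ at distance $L/2$, on which $\Spin(9)$ acts through the standard action of $\mathrm{SO}(9)$.
In particular $s$ fixes $C$ pointwise.
The space $M$ is obtained from $C$ by attaching a $16$-cell with characteristic map $\chi(v)=\exp_o(Lv/2)$.
Finally, $H^*(M;\F_2)=\F_2[U]/(U^3)$ with $\deg U=8$.

\begin{lemma}\label{symmetry}
The symmetry $s$ is not homotopic to the identity relative to $C$.
\end{lemma}
\begin{proof}
Suppose that it is.
There is a path from $1$ to $s$ in $\Spin(2)\subset\Spin(9)$, and it acts on $C$ as one full rotation in a coordinate plane.
Following this path by a homotopy from $s$ to the identity relative to $C$, we obtain a loop $\lambda\colon S^1\times M\to M$ of self-maps of $M$.
This loop is based at the identity, preserves $C$, and restricts on $C$ to the full rotation, up to reparametrization.
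Put
\[
E=M\cup_\lambda(D^2\times M),\qquad E'=C\cup_\lambda(D^2\times C)\subset E.
\]

We take cohomology with coefficients in $\F_2$.
By excision we have $H^*(E,M)\cong H^{*-2}(M)$, and this is an isomorphism of modules over $H^*(E)$, where $H^*(E)$ acts on the right-hand side by restriction to $M$.
All of these groups lie in even degrees.
The long exact sequence of the pair $(E,M)$ therefore shows that $H^*(E)$ has the basis
\[
1,\quad u,\quad U,\quad uU,\quad U^2,\quad uU^2,
\]
where $\deg u=2$ and $U$ denotes the unique lift of the generator of $H^8(M)$.
The same argument applies to $(E',C)$, and shows that $H^j(E)\to H^j(E')$ is an isomorphism for $j<16$.

The space $E'$ is the sphere bundle $S(\R\oplus\xi)$ over $S^2$, where $\xi$ is the bundle of rank $8$ whose clutching function is the full rotation.
Thus $w_2(\xi)\neq 0$.
The restriction of $U$ to $E'$ is the pullback of the Thom class of $\xi$, so $\Sq^2U=uU$ holds in $E'$, and hence in $E$.
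As $\Sq^1u=\Sq^2u=0$, the Cartan formula gives
\[
\Sq^8\Sq^2U=\Sq^8(uU)=uU^2\neq 0.
\]
On the other hand, we have the Adem relation
\[
\Sq^4\Sq^6=\Sq^{10}+\Sq^8\Sq^2.
\]
Here $\Sq^6U=0$ since $H^{14}(E)=0$, and $\Sq^{10}U=0$ since $\deg U=8$.
So $\Sq^8\Sq^2U=0$, a contradiction.
\end{proof}

\begin{proposition}\label{cayley}
Let $M=\OP^2$.
\begin{enumerate}
\item The twist $\tau$ is not homotopic to the identity relative to $\partial W$.
\item We have $\tau^8\simeq\id$ relative to $\partial W$.
\end{enumerate}
\end{proposition}
\begin{proof}\leavevmode
\begin{enumerate}
\item The restriction of $p\tau$ to the fibre of $W$ over $o$ is constant on the boundary, so it defines a map $\beta\colon S^{16}\to M$.
If $\tau\simeq\id$ relative to $\partial W$, then $\beta$ is null-homotopic.
Up to homotopy we may replace $\psi(t)$ by $L(1-t)$, and then $\beta(v)=\exp_o(L(1-|v|)\hat v)$.
Now $\exp_o(t\hat v)=s(\exp_o((L-t)\hat v))$ for all $t$.
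Hence $\beta$ is given by $\chi$ on the hemisphere $|v|\geq 1/2$, and by $s\chi$ on the hemisphere $|v|\leq 1/2$, for parametrizations that agree on the equator.
If $\beta$ is null-homotopic, then $\chi\simeq s\chi$ relative to the boundary of the cell.
This means that $s\simeq\id$ relative to $C$, which contradicts Lemma~\ref{symmetry}.

\item For a subcomplex $A\subset M$, consider the continuous families $g$ which assign to each unit vector $v\in T_xM$ with $x\in A$ a loop $g(v)\colon[0,1]\to M$ based at $x$.
Their homotopy classes form a group $\mathcal{G}(A)$ under concatenation, on which $a^*$ acts by an automorphism.
Let $\gamma$ be the family of prime closed geodesics.
Then $a^*\gamma=\gamma^{-1}$.

Filter $M$ by $A_0=\emptyset$, a point $A_1$, the sphere $A_2=C$, and $A_3=M$.
We show by induction on $j$ that $\gamma^{2^j}=1$ in $\mathcal{G}(A_j)$, the case $j=0$ being trivial.
By the inductive hypothesis and homotopy extension, the class $\gamma^{2^{j-1}}\in\mathcal{G}(A_j)$ is represented by a family $g$ which consists of constant loops over $A_{j-1}$.
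The pullback of $T$ to the closed cell which is attached to form $A_j$ is trivial of even rank, so it has an orthogonal complex structure $J$.
Over this cell, the families $v\mapsto g(\exp(tJ)v)$ for $0\leq t\leq\pi$ form a homotopy from $g$ to $a^*g$.
They consist of constant loops over the boundary of the cell, so the homotopy extends by constant loops over $A_{j-1}$.
Thus $g=a^*g=g^{-1}$ in $\mathcal{G}(A_j)$, which completes the induction.

A family $g$ over $M$ defines a map $W\to M$ by $v\mapsto g(\hat v)(\psi(|v|)/L)$, and this map agrees with $p$ near the zero section and near $\partial W$.
The eightfold iterate of $\gamma$ gives $p\tau^8$, and the family of constant loops gives $p$.
So $\gamma^8=1$ implies the claim by \eqref{project}.\qedhere
\end{enumerate}
\end{proof}

\subsection{The smooth order}
Combining the above results, we obtain:

\begin{theorem}\label{mainA}
Let $M=\HP^n$ with $n\geq 2$, or $M=\OP^2$.
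Then $\tau_M$ is not homotopic to the identity relative to $\partial W$.
Its smooth order divides $2^{n+2}$ for $\HP^n$, and divides $2^7$ for $\OP^2$.
\end{theorem}
\begin{proof}
Let $M=\HP^n$.
We have $\kappa_{n-1}\geq 1$ by Lemma~\ref{orderofe}(3), so the first claim follows from Proposition~\ref{homotopyorder}(2).
By Lemma~\ref{orderofe}(1) and Proposition~\ref{homotopyorder}(1), we can apply Proposition~\ref{homotopytoisotopy} with $k=2^{\lceil n/2\rceil}$ and $d=\lfloor n/2\rfloor+1$.
This gives the bound $2^{n+2}$.

Let $M=\OP^2$.
The first claim is Proposition~\ref{cayley}(1).
The class $f$ vanishes on a point, which is the $7$-skeleton, so $f^3=0$ by Lemma~\ref{signs}(4).
By Proposition~\ref{cayley}(2), we can apply Proposition~\ref{homotopytoisotopy} with $k=8$ and $d=3$.
This gives the bound $2^7$.
\end{proof}

\begin{corollary}\label{classification}
Let $M$ be a simply connected compact symmetric space of rank one.
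\begin{enumerate}
\item The twist $\tau_M$ is trivial in $\pi_0\Diff_c(T^*M)$ if and only if $M=\CP^n$ or $M=S^6$.
\item If $\dim M$ is even, then the powers of $\tau_M$ that are smoothly trivial form an infinite cyclic subgroup of the compactly supported symplectic mapping class group of $T^*M$.
\end{enumerate}
\end{corollary}
\begin{proof}
For spheres, which include $\CP^1$ and $\HP^1$, the smooth order is given in \cite{KRW}, and for $\CP^n$ it is $1$ by \cite[\S 4]{Seidel}.
The remaining cases are covered by Theorem~\ref{mainA}.
This proves (1), and it shows that the smooth order is finite whenever $\dim M$ is even.
The symplectic order is infinite by \cite[\S 4]{Seidel}, which gives (2).
\end{proof}

\section{Growth of the order for \texorpdfstring{$\HP^n$}{HPn}}\label{growth}

In this section we prove Theorem~\ref{introB}.
We first show that the sequence $\kappa_n$ is unbounded, then that it is sublinear, and finally compare it with $m_n$.

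\subsection{The order is unbounded}
For a finite group $Q$, the ring of $Q$-equivariant stable self-maps of the sphere is the Burnside ring $A(Q)$.
The \emph{mark} of such a map at a subgroup $H$ is its degree on the $H$-fixed points.
For the class of a finite $Q$-set, this is the number of $H$-fixed elements.
Let $\mathfrak{I}\subset A(Q)$ be the augmentation ideal, i.e.~the kernel of the mark at the trivial subgroup.
We need the Segal conjecture, which was proved in \cite{Carlsson}.

\begin{theorem}[Carlsson]\label{segal}
For every finite group $Q$, the Borel construction induces an isomorphism $A(Q)^\wedge_{\mathfrak{I}}\to\pi^0(BQ)$.
\end{theorem}

\begin{proposition}\label{unbounded}
We have $\kappa_n\to\infty$ as $n\to\infty$.
\end{proposition}
\begin{proof}
Let $Q=\{\pm1,\pm i,\pm j,\pm k\}\subset\Sp(1)$ be the quaternion group, acting on $V=\operatorname{Im}\HH$ by conjugation.
Put
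\[
\varphi=1+[-1\colon S^V\to S^V]\in A(Q).
\]
As $V^Q=0$, the mark of $\varphi$ at $Q$ is $2$.
Since $Q$ is a $2$-group, the number of fixed points of a finite $Q$-set is congruent to its cardinality modulo $2$.
Hence the mark at $Q$ maps $\mathfrak{I}$ into $2\Z$, and extends to a ring homomorphism from $A(Q)^\wedge_{\mathfrak{I}}$ to the $2$-adic integers.
This shows that $\varphi$ has infinite order in the completion, and hence in $\pi^0(BQ)$ by Theorem~\ref{segal}.

The space $BQ$ is the union of the manifolds $X_n=S^{4n+3}/Q$.
The groups $\pi^{-1}(X_n)$ are finite, because the positive stable stems are finite.
So the Milnor sequence gives $\pi^0(BQ)=\varprojlim\pi^0(X_n)$.
By Lemma~\ref{identities}(1), the image of $\varphi$ in $\pi^0(X_n)$ is the pullback of $f$ along $X_n\to\HP^n$.
Thus for every $r$ there is an $n$ such that $2^rf\neq 0$ on $\HP^n$.
By Lemma~\ref{identities}(3), this implies $\kappa_n>r$.
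The sequence $\kappa_n$ is non-decreasing by Lemma~\ref{orderofe}(2), and the claim follows.
\end{proof}

\subsection{The order is subexponential}
In this subsection spectra are localized at $2$.
Let $I$ be the fibre of the unit map $S^0\to BP$ of the Brown--Peterson spectrum.
We use the following consequence of the nilpotence theorem \cite{DHS}.
It is due to Hopkins and Smith, see \cite[\S 3]{Mathew} and \cite[Appendix~B]{BHS}.

\begin{theorem}[Hopkins--Smith]\label{vanishing}
There is a function $N\colon\mathbb{N}\to\mathbb{N}$ with $N(r)/r\to 0$ such that, for every connective spectrum $Y$, the map $\pi_r(I^{\wedge N(r)}\wedge Y)\to\pi_r(Y)$ is zero.
\end{theorem}

\begin{proposition}\label{sublinear}
We have $\kappa_n/n\to 0$ as $n\to\infty$.
\end{proposition}
\begin{proof}
Since $f^j=2^{j-1}f$, Lemma~\ref{orderofe}(1) shows that $f$ is $2$-power torsion.
So it suffices to test the vanishing of its powers after localizing at $2$.
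The group $BP^0(\HP^n)$ is torsion-free, and hence $f$ maps to zero in it.
Therefore $f$ lifts to a map $\Sigma^\infty\HP^n_+\to I$, and using the diagonal, $f^N$ lifts to $I^{\wedge N}$ for every $N$.

Let $Y$ be the $4n$-fold suspension of the Spanier--Whitehead dual of $\Sigma^\infty\HP^n_+$.
This spectrum is connective.
By the above, $f^N$ is an element of $\pi_{4n}(Y)$ that lies in the image of $\pi_{4n}(I^{\wedge N}\wedge Y)$.
So Theorem~\ref{vanishing} gives $f^{N(4n)}=0$.
By Lemma~\ref{identities}(2) we obtain $2^{N(4n)}e=f^{N(4n)}e=0$, that is, $\kappa_n\leq N(4n)$.
\end{proof}

\subsection{Comparison with the smooth order}
By Theorem~\ref{mainA}, the smooth order of $\tau_{\HP^n}$ has the form $2^{m_n}$ for all $n\geq 2$.

\begin{theorem}\label{mainB}\leavevmode
\begin{enumerate}
\item For $n\geq 2$ we have $\kappa_n-1\leq\kappa_{n-1}\leq m_n\leq 2\kappa_n+2$.
\item As $n\to\infty$, we have $m_n\to\infty$ and $m_n/n\to 0$.
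\end{enumerate}
\end{theorem}
\begin{proof}\leavevmode
\begin{enumerate}
\item The first inequality is Lemma~\ref{orderofe}(2).
The second follows from Proposition~\ref{homotopyorder}(2), since an isotopy is in particular a homotopy.
For the third, Lemma~\ref{identities}(3) gives $f^{\kappa_n+1}=2^{\kappa_n}f=0$.
By Proposition~\ref{homotopyorder}(1), we can therefore apply Proposition~\ref{homotopytoisotopy} with $k=2^{\kappa_n}$ and $d=\kappa_n+1$.
\item This follows from (1) and Propositions~\ref{unbounded} and~\ref{sublinear}.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The lower bounds only use homotopies.
Hence Theorems~\ref{mainA} and~\ref{mainB} also hold for the order of the twist up to compactly supported topological isotopy.
Up to compactly supported homotopy, the order of $\tau_{\HP^n}$ is $2^{\kappa_n-1}$ or $2^{\kappa_n}$ by Proposition~\ref{homotopyorder} and Lemma~\ref{orderofe}(2).
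\item The proof of Proposition~\ref{unbounded} gives no rate of growth.
To find $m_n$ exactly by our method, one would have to compute $\kappa_n$, and also the normal invariant that is only estimated in Proposition~\ref{homotopytoisotopy}.
We leave both questions open.
\end{enumerate}
\end{remark}

\end{document}
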